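\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\SA}{\widehat{\mathbf S}}
\newcommand{\SC}{\widehat{\mathcal S}}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bo}{\mathbf o}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\title{A path-counting proof of the categorification of the affine
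$q$-Schur algebra $\widehat{\mathbf S}(n,n)$ for $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackaay and Thiel categorified the affine $q$-Schur algebra $\SA(n,n)$, for
$n\geq3$, by adding an invertible $\delta$-strand to a quotient of the
Khovanov--Lauda calculus. We give a shorter proof of their theorem, which uses
neither the categorification of $\SA(n+1,n)$ nor Soergel bimodules. We obtain
surjectivity by cutting $\delta$-circles open, and injectivity by counting paths
of $n$ particles on $\Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $2<r<n$, the affine $q$-Schur algebra $\SA(n,r)$ is a quotient of quantum
affine $\mathfrak{sl}_n$~\cite{Gr}. Mackaay and Thiel~\cite{MT1} categorified it
by a quotient of the $2$-category of Khovanov and Lauda~\cite{KL3}. For $r=n$
the algebra has an extra generator $E_\delta$. In~\cite{MT2} they added a
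corresponding strand to the calculus and proved that the resulting $2$-category
$\SC(n,n)$ satisfies
\[
\SA(n,n)\;\cong\;K_0(\Kar\SC(n,n))\otimes_{\Z[q,q^{-1}]}\Q(q)\qquad(n\geq3).
\]
This is Theorem~5.4 of~\cite{MT2}. We reprove it, for the same $2$-category and
the same map, as Theorem~\ref{thm:main}.

The proof in~\cite{MT2}, which is the only earlier one we know, has two long
parts. Surjectivity requires the removal of closed $\delta$-circles from
diagrams. This is done by deriving formulas that slide dotted bubbles across a
$\delta$-strand (3.3--3.6 in that paper). Injectivity is proved by constructing a
$2$-functor $\SC(n,n)\to\SC(n+1,n)$ which lifts an embedding of algebras, and
then invoking the categorification theorem of~\cite{MT1}. That theorem in turn
rests on affine Soergel bimodules and their diagrammatic presentation.

We replace both parts. A $\delta$-circle need not be emptied. If it encloses
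anything, then an enclosed strand can be used to cut it open, and one defining
relation removes the resulting arc (Lemma~\ref{lem:full}). For injectivity, we
read a basis vector of tensor space as a configuration of $n$ particles on $\Z$.
We send each $1$-morphism to the vector space spanned by the ways in which it
can move the particles. The relations of $\SC(n,n)$ then become elementary
identities between rational functions (Lemma~\ref{lem:Phi}). Taking dimensions
recovers tensor space at $q=1$, and this is enough because the Grothendieck
group is free.

Two substantial results are quoted, both of which are also inputs
of~\cite{MT2}. They are the presentation of $\SA(n,n)$ due to Deng, Du and Fu
(Theorem~\ref{thm:DDF}), and the spanning and surjectivity theorem of Khovanov
and Lauda (Theorem~\ref{thm:KL}). We also use the Hecke module structure of
tensor space and the polynomial representation of KLR algebras. No
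non-degeneracy theorem is needed, and no result about the $2$-categories
$\SC(n,r)$ is assumed.

Several ingredients have precedents. Our formulas are a localized form of the
flag $2$-representation of~\cite{KL3,MSV}, whose affine version for $r<n$ is
in~\cite{MT1}. They resemble the state sums of Robert and Wagner~\cite{RW}.
Generic dot eigenvalues are used to prove non-degeneracy by Webster~\cite{We},
and generating functions for bubbles are used systematically in~\cite{BSW}. What
matters here is that the localized formulas conserve the positions of the
particles in $\Z$, and not merely in $\Z/n$. They therefore detect translations
without the deformation parameter $y$ of~\cite{MT1}. Elias and
Williamson~\cite{EW} treat non-faithful realizations of Coxeter groups in a
similar spirit. The reduction of injectivity to the weight $(1^n)$ follows
\cite{MSV,MT1}. The computations in Lemma~\ref{lem:cut}, the removal of arcs, and
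the passage from fullness to surjectivity follow~\cite{MT2}, and we include their
proofs.

\section{The affine $q$-Schur algebra}

In this section we fix notation, recall two known theorems, and single out a
family of monomials. Throughout, $n\geq3$ and the colors $i,j$ lie in $\Z/n$. Let
$\alpha_i\in\Z^n$ have entry $1$ in place $i$, entry $-1$ in place $i+1$, and
zeros elsewhere. Put
\[
\Lambda=\{\lambda\in\Z_{\geq0}^n:\lambda_1+\dots+\lambda_n=n\},\qquad
\omega=(1^n),\qquad \bar\lambda_i=\lambda_i-\lambda_{i+1}.
\]

\subsection{Tensor space}

Let $V$ be the $\Q(q)$-vector space with basis $e_t$, $t\in\Z$. Then
$V^{\otimes n}$ has the basis $e_\bt=e_{t_1}\otimes\dots\otimes e_{t_n}$,
$\bt\in\Z^n$. We call $\bt$ a \emph{state}. We say that the \emph{particle}
$a\in\{1,\dots,n\}$ has \emph{position} $t_a$ and sits at the \emph{site}
$t_a\bmod n$. Let $P_i=P_i(\bt)$ be the set of particles at site $i$. The
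\emph{weight} of $\bt$ is $(|P_1|,\dots,|P_n|)\in\Lambda$, and $1_\lambda$ denotes
the projection onto the span of the states of weight $\lambda$.

Write $\bt^{\pm a}$ for the result of adding $\pm1$ to $t_a$. Green's
operators~\cite{Gr} have the form
\begin{equation}\label{eq:action}
E_ie_\bt=\sum_{a\in P_{i+1}}q^{*}e_{\bt^{-a}},\qquad
F_ie_\bt=\sum_{a\in P_i}q^{*}e_{\bt^{+a}},\qquad
R^{\pm1}e_\bt=e_{\bt\pm(1,\dots,1)}.
\end{equation}
Here $q^*$ stands for a power of $q$ whose exponent we shall not need. We put
$E_{\pm\delta}=R^{\mp1}1_\omega$. These operators commute with a right action of
the extended affine Hecke algebra $H$, and
\[
\SA=\SA(n,n):=\End_H(V^{\otimes n}).
\]

\begin{thm}[{\cite{Gr}, \cite[Chapter 3]{DDF}}]\label{thm:Green}
The $H$-module $1_\omega V^{\otimes n}$ is freely generated by $e_\bo$, where
$\bo=(1,2,\dots,n)$. For every $\lambda\in\Lambda$, the $H$-module
$1_\lambda V^{\otimes n}$ is isomorphic to $x_\lambda H$, where $x_\lambda$ is the
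$q$-symmetrizer of the Young subgroup $S_\lambda$.
\end{thm}

Over $\Q(q)$ the element $x_\lambda$ is a nonzero multiple of an idempotent. So
every weight space is isomorphic to a direct summand of $1_\omega V^{\otimes n}$,
and therefore
\begin{equation}\label{eq:Morita}
1\in\SA\,1_\omega\,\SA .
\end{equation}

\begin{lem}\label{lem:monomials}
The algebra $1_\omega\SA1_\omega$ has a basis $\{M_w\}$ of monomials in
$E_{\pm\delta}$ and the $E_iF_i1_\omega$ such that the vectors $M_we_\bo$ remain
linearly independent at $q=1$.
\end{lem}

\begin{proof}
Let $W$ be the group of bijections $w$ of $\Z$ with $w(k+n)=w(k)+n$. Identify
it with the set of states of weight $\omega$ by $w\mapsto(w(1),\dots,w(n))$. Let
$\rho(k)=k-1$, and let $s_i\in W$ exchange $k$ and $k+1$ for all $k\equiv i$.
By~\eqref{eq:action},
\[
E_{\pm\delta}e_w=e_{\rho^{\pm1}w},\qquad E_iF_ie_w=q^*e_{s_iw}+q^*e_w .
\]
For each $w$, choose an expression $w=\rho^ks_{i_1}\cdots s_{i_l}$ with
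$l=\ell(w)$ minimal, and set
\[
M_w=E_\delta^k\,(E_{i_1}F_{i_1})\cdots(E_{i_l}F_{i_l})1_\omega ,
\]
where negative powers of $E_\delta$ mean powers of $E_{-\delta}$. Then $M_we_\bo$
is $q^*e_w$ plus a $\Z[q,q^{-1}]$-combination of vectors $e_{w'}$ with
$\ell(w')<\ell(w)$. Hence the $M_we_\bo$ form a basis of $1_\omega V^{\otimes n}$,
and they stay independent at $q=1$. By Theorem~\ref{thm:Green}, the map
$h\mapsto he_\bo$ is injective on $1_\omega\SA1_\omega$. So the $M_w$ form a
basis.
\end{proof}

\subsection{Generators and relations}

Let $Y_i=E_{i-1}E_{i-2}\cdots E_{i+1}$ be the product of the $n-1$ generators
$E_j$ with $j\neq i$, in cyclically decreasing order. Put
$[k]=(q^k-q^{-k})/(q-q^{-1})$. The \emph{mirror image} of a relation is obtained
by reversing all products and exchanging $E_j\leftrightarrow F_j$ and
$E_\delta\leftrightarrow E_{-\delta}$. The following is
\cite[Theorem 5.3.5]{DDF}, in the form recalled in \cite[Section 2]{MT2}.

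\begin{thm}[\cite{DDF}]\label{thm:DDF}
The algebra $\SA$ is presented by the generators $1_\lambda$, $E_i$, $F_i$,
$E_{\pm\delta}$ and the following relations, together with their mirror images.
By convention $1_\lambda=0$ for $\lambda\notin\Lambda$.
\begin{enumerate}[(a)]
\item The $1_\lambda$ are orthogonal idempotents with sum $1$, the quantum Serre
relations hold, and
\[
E_i1_\lambda=1_{\lambda+\alpha_i}E_i,\qquad
(E_iF_j-F_jE_i)1_\lambda=\delta_{ij}[\bar\lambda_i]1_\lambda .
\]
\item $E_{\pm\delta}=1_\omega E_{\pm\delta}1_\omega$ and
$E_{\pm\delta}E_{\mp\delta}=1_\omega$.
\item $F_iE_\delta=Y_i1_\omega$ and $E_\delta F_i=1_\omega Y_i$.
\item $[2]E_iE_\delta=E_i^2Y_i1_\omega$ and $[2]E_\delta E_i=1_\omega Y_iE_i^2$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:redundant}
Relation (d) follows from the others. Since $\omega\pm2\alpha_i\notin\Lambda$,
relation (a) gives
\[
E_i^2F_i1_\omega=E_iF_iE_i1_\omega=[2]E_i1_\omega,\qquad
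1_\omega F_iE_i^2=1_\omega E_iF_iE_i=[2]1_\omega E_i .
\]
Multiply by $E_\delta$, on the right and on the left respectively, and apply (c).
So we shall not need categorified divided powers.
\end{rem}

\section{The diagrammatic $2$-category $\SC(n,n)$}

We write diagrams as formulas. Juxtaposition is horizontal composition, $\circ$
is vertical composition, and a $1$-morphism also denotes its identity. A
\emph{word} is a composite of generating $1$-morphisms, which we call
\emph{letters}. The $2$-morphisms form graded $\Q$-vector spaces. To form $\Kar$,
one allows direct sums and grading shifts, keeps the $2$-morphisms of degree
zero, and splits idempotents. The shift acts on the split Grothendieck group
$K_0$ as $q$.

We start with $\U=\U(\widehat{\mathfrak{gl}}_n)$, as defined in~\cite{MT1} with
$y=0$. The signs are those of~\cite{MSV}.

\begin{defn}\label{def:U}
The $2$-category $\U$ has objects $\lambda\in\Z^n$ and letters
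$\E_i\colon\lambda\to\lambda+\alpha_i$ (upward strands) and
$\F_i\colon\lambda\to\lambda-\alpha_i$ (downward strands). Its $2$-morphisms are
generated by dots $\xi\colon\E_i\to\E_i$ of degree $2$, crossings
$\tau=\tau_{ij}\colon\E_i\E_j\to\E_j\E_i$ of degree $-\alpha_i\cdot\alpha_j$, and
cups and caps
\[
\eta\colon\one_\lambda\to\F_i\E_i\one_\lambda,\quad
\eps'\colon\F_i\E_i\one_\lambda\to\one_\lambda,\qquad
\eta'\colon\one_\lambda\to\E_i\F_i\one_\lambda,\quad
\eps\colon\E_i\F_i\one_\lambda\to\one_\lambda .
\]
The first two have degree $1+\bar\lambda_i$ and the last two have degree
$1-\bar\lambda_i$. A subscript $k$ on a cup or cap means that it carries $k$ dots.
The bubbles are $C_k=\eps_k\circ\eta'$ and $C'_k=\eps'_k\circ\eta$, and the
sideways crossings are
\begin{align*}
\sigma&=(\F_i\E_j\eps)\circ(\F_i\tau_{ij}\F_i)\circ(\eta\E_j\F_i)
 \colon\E_j\F_i\to\F_i\E_j,\\
\sigma'&=(\eps'\E_j\F_i)\circ(\F_i\tau_{ji}\F_i)\circ(\F_i\E_j\eta')
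 \colon\F_i\E_j\to\E_j\F_i .
\end{align*}
The relations are the following.
\begin{itemize}
\item[(U1)] The pairs $(\eta,\eps)$ and $(\eta',\eps')$ satisfy the zigzag
identities. Dots and crossings are \emph{cyclic}: their mates under the two
adjunctions agree.
\item[(U2)] The KLR relations hold. On $\E_i\E_j$ they read
\begin{gather*}
\tau\circ(\xi1)-(1\xi)\circ\tau=(\xi1)\circ\tau-\tau\circ(1\xi)=\delta_{ij},\\
\tau\circ\tau=\begin{cases}0&\text{if }i=j,\\
\pm(\xi1-1\xi)&\text{if }i=j\pm1,\\ 1&\text{otherwise.}\end{cases}
\end{gather*}
On $\E_i\E_j\E_k$, the difference
$(\tau1)\circ(1\tau)\circ(\tau1)-(1\tau)\circ(\tau1)\circ(1\tau)$ is $\pm1$ if
$i=k=j\pm1$, and is $0$ otherwise.
\item[(U3)] The series $C(z)=\sum_{k\in\Z}C_kz^{-k-1}$ and
$C'(z)=\sum_{k\in\Z}C'_kz^{-k-1}$ have highest terms
$(-1)^{\lambda_{i+1}}z^{-\bar\lambda_i}$ and
$-(-1)^{\lambda_{i+1}}z^{\bar\lambda_i}$, and $C(z)C'(z)=-1$. These conditions
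also define the \emph{fake bubbles}, which are the coefficients with $k<0$.
\item[(U4)] The right and left curls satisfy
\begin{align*}
(\E_i\eps)\circ(\tau\F_i)\circ(\E_i\eta')&=-\sum_{k\geq0}\xi^k\,C_{-k-1},\\
(\eps'\E_i)\circ(\F_i\tau)\circ(\eta\E_i)&=\sum_{k\geq0}C'_{-k-1}\,\xi^k .
\end{align*}
\item[(U5)] The sideways crossings satisfy
\begin{align*}
\sigma'\circ\sigma&=1+\delta_{ij}\sum_{k,l\geq0}\eta'_l\circ C'_{-k-l-2}\circ\eps_k,\\
\sigma\circ\sigma'&=1+\delta_{ij}\sum_{k,l\geq0}\eta_l\circ C_{-k-l-2}\circ\eps'_k .
\end{align*}
\end{itemize}
\end{defn}

Put $\Y_i=\E_{i-1}\E_{i-2}\cdots\E_{i+1}$ and $\X_i=\E_i\Y_i\one_\omega$. Note that
$\X_{i-1}=\Y_i\E_i\one_\omega$. Each color occurs once in $\X_i$, and we write
$\xi_k$ for the dot on the strand of color $k$. For $j\neq i$ we have $\X_i=AB$
and $\X_j=BA$, where
\[
A=\E_i\E_{i-1}\cdots\E_{j+1},\qquad B=\E_j\E_{j-1}\cdots\E_{i+1}.
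\]
Let $\kappa_{ji}\colon\X_i\to\X_j$ be the diagram in which each strand of $A$
crosses each strand of $B$ once.

\begin{defn}[{\cite[Definition 3.1]{MT2}}]\label{def:S}
To obtain $\SC=\SC(n,n)$ from $\U$, set to zero all diagrams with a region
labeled outside $\Lambda$. Then adjoin letters
$\E_{\pm\delta}\colon\omega\to\omega$, four $\delta$-colored cups and caps of
degree $0$, and vertices
\[
\Delta_i\colon\E_\delta\to\X_i,\qquad \mu_i\colon\X_i\to\E_\delta
\]
of degree $1$, subject to the following relations.
\begin{itemize}
\item[(D1)] The $\delta$-cups and $\delta$-caps satisfy the zigzag identities,
and each $\delta$-cap is inverse to the $\delta$-cup with the same boundary. The
vertices are cyclic. Their mates are the downward vertices.
\item[(D2)] For $j=i\pm1$,
\[
\kappa_{ji}\circ\Delta_i=(\xi_{i+1}-\xi_i)\circ\Delta_j,\qquad
\mu_i\circ\kappa_{ij}=\mu_j\circ(\xi_{i+1}-\xi_i).
\]
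\item[(D3)] We have $g\circ f=1$ and $g'\circ f'=1$, where
\begin{align*}
f&=(\eps'\Y_i)\circ(\F_i\Delta_i)\colon\F_i\E_\delta\to\Y_i\one_\omega,&
g&=(\F_i\mu_i)\circ(\eta\Y_i),\\
f'&=(\Y_i\eps)\circ(\Delta_{i-1}\F_i)\colon\E_\delta\F_i\to\one_\omega\Y_i,&
g'&=(\mu_{i-1}\F_i)\circ(\Y_i\eta').
\end{align*}
\item[(D4)] We have $\Delta_i\circ\mu_i=\xi_{i+1}-\xi_i$, and
$\Delta_j\circ\mu_i=\kappa_{ji}$ for $j\neq i$.
\end{itemize}
\end{defn}

In the numbering of~\cite{MT2}, (D1) is (3.1)--(3.4) together with cyclicity,
(D2) is (3.5)--(3.8), (D3) is (3.9), and (D4) is (3.10)--(3.11). By (U1) and (D1),
isotopic diagrams are equal, and rotation through $180^\circ$ preserves
identities and degrees. A $\delta$-strand carries no dots and crosses nothing. We
call letters, words and diagrams \emph{ordinary} if they do not involve $\delta$.

\begin{lem}\label{lem:cut}
\leavevmode
\begin{enumerate}[(a)]
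\item The $2$-morphisms $f$ and $f'$ are isomorphisms of degree zero.
\item Let $Z$ be an ordinary letter and let $D=\E_{\pm\delta}$. The identities of
$ZD$ and $DZ$ factor through nonempty ordinary words. Each factor is a diagram
with a single $\delta$-strand, which joins the boundary to a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The cups and caps in (D3) have degree $-1$, so $f,g,f',g'$ have degree zero.
By (D4), $f\circ g=C'_0\,\xi_{i+1}-C'_1\,\Y_i$. These $i$-colored bubbles lie in
the region $\omega-\alpha_i$, where (U3) gives $C'_0=0$ and $C'_1=-1$. Likewise
$f'\circ g'=\Y_i\,C_1-\xi_{i-1}\,C_0$, with bubbles in the region
$\omega+\alpha_i$, where $C_0=0$ and $C_1=1$. So $f\circ g=1$ and $f'\circ g'=1$.
The other two composites are identities by (D3).

(b) By rotation we may assume $D=\E_\delta$. For $Z=\F_i$ the claim is (D3). Let
$Z=\E_i$. In the region $\omega$, the highest terms of $C(z)$ and $C'(z)$ are the
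constants $-1$ and $1$. So by (U4), a curl lying in that region is the identity.
The identities of $\E_i\E_\delta$ and $\E_\delta\E_i$ therefore factor through
$\E_i\E_i\F_i\E_\delta$ and $\E_\delta\F_i\E_i\E_i$ respectively. Now apply (D3).
\end{proof}

\section{Two $2$-functors}

\subsection{Removing $\delta$-strands}

Let $\Psi\colon\U\to\SC$ be the $2$-functor which sends each diagram to itself.

\begin{lem}\label{lem:full}
Every $2$-morphism of $\SC$ between ordinary words is in the image of $\Psi$.
\end{lem}

\begin{proof}
Take a diagram with ordinary boundary. Each of its $\delta$-strands is either a
circle or an arc running from a vertex $\mu_i$ to a vertex $\Delta_j$. It suffices
to show that the number of $\delta$-strands can always be lowered.

Suppose there is an arc. It crosses nothing, so an isotopy shrinks it to a short
upward segment. Near this segment the diagram is $\Delta_j\circ\mu_i$, and (D4)
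removes the arc.

Suppose there is no arc, and take an innermost $\delta$-circle. If its interior
is empty, (D1) removes it. Otherwise, the region just inside the circle is also
bounded by an ordinary strand. Bring the two strands side by side by an isotopy,
and apply Lemma~\ref{lem:cut}(b). This turns the circle into an arc and creates no
other $\delta$-strand. Remove that arc as before.
\end{proof}

\subsection{Paths of particles}

A \emph{step} of a letter is one of the moves which occur in~\eqref{eq:action}.
Thus a step of $\E_i$ lowers by one the position of a particle at site $i+1$, a
step of $\F_i$ raises by one the position of a particle at site $i$, and a step of
$\E_{\pm\delta}$ moves all particles by $\mp1$. A \emph{path} of a word
$A\one_\lambda$ starts at a state of weight $\lambda$ and makes one step for each
letter, from right to left. Once the initial state is fixed, we record a path of
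an ordinary word by listing the particles moved. For example, in the path $(a,b)$
of $\E_i\E_j$, first $\E_j$ moves $b$ and then $\E_i$ moves $a$. A \emph{loop} is a
step followed by its reverse.

Let $\K=\Q(x_1,\dots,x_n)$, with one variable for each particle. Let
$A_{\bt',\bt}$ be the $\K$-vector space with basis the paths of $A$ from $\bt$ to
$\bt'$. Define a $2$-category $\mathcal P$ with the same objects and words as
$\SC$, in which a $2$-morphism $A\to B$ is a family of linear maps
$A_{\bt',\bt}\to B_{\bt',\bt}$. Horizontal composition comes from concatenation of
paths, which identifies $(AB)_{\bt'',\bt}$ with
$\bigoplus_{\bt'}A_{\bt'',\bt'}\otimes B_{\bt',\bt}$. There is no grading on
$\mathcal P$.

To a step of $\E_i$ or $\F_i$ which moves the particle $a$, we attach the nonzero
scalars
\begin{equation}\label{eq:uv}
u=\prod_{c\in P_i\setminus\{a\}}(x_a-x_c),\qquad
v=\prod_{c\in P_{i+1}\setminus\{a\}}(x_c-x_a).
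\end{equation}
They can be computed before or after the step, so a step and its reverse have
the same $u$ and $v$. For $\delta$-steps we put $u=v=1$.

Next we list the paths of $\X_i=\E_i\Y_i\one_\omega$ from a state $\bt$ of weight
$\omega$. The steps of $\Y_i$ are forced. They move once each particle that does
not start at site $i+1$, and they leave two particles at site $i+1$. So there are
two paths. In the first, $r_i$, every particle moves once, and the end state is
that of the step $d$ of $\E_\delta$. In the second, $r_i'$, the letters $\E_i$ and
$\E_{i+1}$ move the same particle. Let $\zeta_k$ be the variable of the particle
at site $k+1$ in $\bt$. This is the particle which $\E_k$ moves in each of
$r_1,\dots,r_n$. Put $\beta_i=\zeta_{i+1}-\zeta_i$.

\begin{defn}\label{def:Phi}
Let $\Phi\colon\SC\to\mathcal P$ be the identity on objects and words, and let the
generating $2$-morphisms act as follows.
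\begin{itemize}
\item A dot multiplies a step which moves $a$ by $x_a$.
\item For $a\neq b$,
\[
\tau_{ij}(a,b)=\begin{cases}
\bigl((a,b)+(b,a)\bigr)/(x_a-x_b)&\text{if }i=j,\\
(x_a-x_b)\,(b,a)&\text{if }i=j+1,\\
(b,a)&\text{otherwise.}\end{cases}
\]
A path $(a,a)$ of $\E_i\E_j$ exists only if $j=i+1$, and $\tau_{ij}$ sends it
to $0$.
\item For every color, including $\delta$, the cups $\eta$ and $\eta'$ send the
empty path to the sum of all loops of the target word, with coefficients $u$ and
$v$ respectively. The caps $\eps$ and $\eps'$ send a loop to $1/u$ and $1/v$
respectively, and all other paths to $0$. Here $u$ and $v$ belong to either step
of the loop.
\item $\Delta_i(d)=\beta_ir_i$, \ $\mu_i(r_i)=d$ \ and \ $\mu_i(r'_i)=0$.
\end{itemize}
\end{defn}

Each of these maps preserves the initial and the final state of a path in $\Z^n$,
as the definition of $\mathcal P$ requires.

\begin{lem}\label{lem:Phi}
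The assignment $\Phi$ respects all relations of $\SC$.
\end{lem}

\begin{proof}
There are no states of weight outside $\Lambda$, so a diagram with such a region
acts as zero.

\smallskip\noindent\emph{Relations (U1) and (D1).}
A zigzag multiplies a step by $u/u$ or $v/v$. The $\delta$-cups and $\delta$-caps
are mutually inverse, because the only path of $\E_{\pm\delta}\E_{\mp\delta}$ from a
given state is a loop with $u=v=1$.

For a path $p$ of an upward word, let $u(p)$ and $v(p)$ be the products of $u$ and
$v$ over its steps. Suppose that a map between upward words sends $p$ to $p'$ with
coefficient $h$. Its two mates send the reverse of $p'$ to the reverse of $p$ with
coefficients $h\,u(p)/u(p')$ and $h\,v(p)/v(p')$. So all cyclicity relations
follow if $u(p)/v(p)$ depends only on the end states of $p$. Put
\[
\Theta(\bt)=\prod_{a<b}(-1)^{\lfloor(t_a-t_b)/n\rfloor}
\prod_{\substack{a<b\\ t_a\equiv t_b\bmod n}}(x_a-x_b).
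\]
Let $\E_i$ move $a$, and let $c$ be another particle. Whether $a<c$ or $c<a$, the
factor of $\Theta$ belonging to the pair $\{a,c\}$ is multiplied by $x_a-x_c$ if
$c\in P_i$, by $1/(x_c-x_a)$ if $c\in P_{i+1}$, and by $1$ otherwise. Thus $\Theta$
is multiplied by $u/v$. This also holds for a $\delta$-step, which fixes $\Theta$.
Hence $u(p)/v(p)=\Theta(\bt')/\Theta(\bt)$ for every path $p$ from $\bt$ to $\bt'$.

\smallskip\noindent\emph{Relation (U2).}
In the polynomial representation of the KLR algebra
(\cite[Section 2.3]{KL1}, \cite[Section 3.2]{Rou}), an ordinary upward word of
length $m$ is sent to $\K[z_1,\dots,z_m]$, and dots act by the variables. With the
signs of (U2), a crossing $\tau_{ij}$ in places $k,k+1$ sends $\phi$ to
\[
\frac{\phi-\phi^s}{z_k-z_{k+1}}\quad(i=j),\qquad
(z_{k+1}-z_k)\,\phi^s\quad(i=j+1),\qquad \phi^s\quad(\text{otherwise}),
\]
where $s$ exchanges $z_k$ and $z_{k+1}$. Fix an initial state and consider the map
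\[
\phi\longmapsto\sum_{\text{paths }(a_1,\dots,a_m)}
\phi(x_{a_1},\dots,x_{a_m})\,(a_1,\dots,a_m).
\]
Comparing the formulas shows that it intertwines dots and crossings. It is
surjective, because distinct paths give distinct points of $\K^m$. So (U2) holds
on paths.

\smallskip\noindent\emph{Relation (U3).}
Fix a color $i$ and a state $\bt$. Let $a,a'$ range over $P_i$ and let $b$ range
over $P_{i+1}$. Write $u_a,v_a$ for the scalars of the loop $(a,a)$ of $\E_i\F_i$,
and $u_b,v_b$ for those of the loop $(b,b)$ of $\F_i\E_i$. The functions
\[
G(z)=\frac{\prod_b(x_b-z)}{\prod_a(z-x_a)},\qquad \widetilde G(z)=-\frac1{G(z)}
\]
have only simple finite poles, with
\[
\Res_{x_a}G=v_a/u_a,\qquad \Res_{x_b}\widetilde G=u_b/v_b .
\]
We use repeatedly that the sum of the finite residues of a rational function is
the coefficient of $z^{-1}$ in its expansion at infinity. For $k\geq0$, the bubble
$C_k$ acts at $\bt$ by $\sum_ax_a^kv_a/u_a$, which is therefore the coefficient of
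$z^{-k-1}$ in $G$. In the same way, $C'_k$ acts by the coefficient of $z^{-k-1}$ in
$\widetilde G$. Now $G$ and $\widetilde G$ have the highest terms prescribed in
(U3), and $G\widetilde G=-1$. So (U3) holds, and $C(z)$ and $C'(z)$, fake bubbles
included, act by $G(z)$ and $\widetilde G(z)$.

\smallskip\noindent\emph{Relation (U4).}
Since $G(x_b)=0$, the right curl multiplies the step $(b)$ starting at $\bt$ by
\[
\sum_a\frac{v_a}{u_a(x_b-x_a)}=-\sum_a\Res_{x_a}\frac{G(z)}{z-x_b}
=-\sum_{k\geq0}x_b^k\,C_{-k-1}.
\]
Since $\widetilde G(x_a)=0$, the left curl multiplies the step $(a)$ ending at
$\bt$ by
\[
\sum_b\frac{u_b}{v_b(x_b-x_a)}=\sum_b\Res_{x_b}\frac{\widetilde G(z)}{z-x_a}
=\sum_{k\geq0}C'_{-k-1}\,x_a^k .
\]

\smallskip\noindent\emph{Relation (U5).}
First consider a path $(c,a)$ of $\E_j\F_i$ with $c\neq a$. The only term of
$\sigma(c,a)$ which survives the cap is
\[
(c,a)\mapsto(a,a,c,a)\mapsto(a,c,a,a)\mapsto(a,c).
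\]
The cup contributes $u$, computed with $c$ at site $j$. The cap contributes $1/u$,
computed with $c$ at site $j+1$. Their product is $x_a-x_c$ if $i=j$, is
$1/(x_a-x_c)$ if $i=j+1$, and is $1$ otherwise. It cancels the coefficient of
$(c,a)$ in $\tau_{ij}(a,c)$, so $\sigma(c,a)=(a,c)$. In $\sigma'(a,c)$, the cup and
cap together contribute $x_c-x_a$ if $j=i$, $1/(x_c-x_a)$ if $j=i+1$, and $1$
otherwise. This cancels the coefficient of $(a,c)$ in $\tau_{ji}(c,a)$, so
$\sigma'(a,c)=(c,a)$. Caps vanish on these paths, so (U5) holds on them.

The remaining paths are loops, and occur only for $i=j$. On loops,
\[
\sigma(a,a)=\sum_b\frac{u_b}{u_a(x_b-x_a)}\,(b,b),\qquad
\sigma'(b,b)=\sum_a\frac{v_a}{v_b(x_b-x_a)}\,(a,a).
\]
So the coefficient of $(a',a')$ in $\sigma'\sigma(a,a)$ is
\[
\frac{v_{a'}}{u_a}\sum_b\Res_{x_b}\frac{\widetilde G(z)}{(z-x_a)(z-x_{a'})}
=\delta_{aa'}+\frac{v_{a'}}{u_a}\sum_{k,l\geq0}x_a^k\,x_{a'}^l\,C'_{-k-l-2}.
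\]
Indeed, there is a finite pole other than the $x_b$ only when $a=a'$. It lies at
$x_a$ and has residue $-u_a/v_a$. This proves the first equation in (U5).
Exchanging $(a,u,G)$ with $(b,v,\widetilde G)$ proves the second.

\smallskip\noindent\emph{Relations (D2) and (D4).}
The operator $\xi_{i+1}-\xi_i$ multiplies every $r_j$ by $\beta_i$, and it kills
$r'_i$. On $\X_i$ it therefore equals $\Delta_i\circ\mu_i$.

All crossings in $\kappa_{ji}$ have two different colors, so each strand keeps its
particle. The crossing $\tau_{i,i+1}$ occurs, and it kills $r'_i$. The only
crossing of the form $\tau_{k+1,k}$ which occurs is $\tau_{j+1,j}$, so
$\kappa_{ji}(r_i)=\beta_jr_j$. Hence $\kappa_{ji}=\Delta_j\circ\mu_i$, which
completes (D4). Both sides of the first equation in (D2) now send $d$ to
$\beta_i\beta_jr_j$. Both sides of the second send $r_j$ to $\beta_id$ and kill
$r'_j$.

\smallskip\noindent\emph{Relation (D3).}
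Take a path of $\F_i\E_\delta$ or $\E_\delta\F_i$, and compute the $\beta_k$ at the
state where its $\delta$-step starts. In $f$, the vertex contributes $\beta_i$, and
the cap removes a loop with $u=1$ and $v=\beta_i$. In $f'$, the vertex contributes
$\beta_{i-1}$, and the cap removes a loop with $u=\beta_{i-1}$ and $v=1$. In both
cases the result is a single path of $\Y_i$, with coefficient $1$. The cup in $g$
or $g'$ then creates two loops. One is the loop just removed. It has coefficient
$1$, and the vertex returns the original path. The other produces $r'_i$ or
$r'_{i-1}$, which the vertex kills.
\end{proof}

\section{The Grothendieck group}

We now combine the two $2$-functors with the following result about $\U$. We write
$K_0^{\Q(q)}=K_0\otimes_{\Z[q,q^{-1}]}\Q(q)$. We write $\END(A)$ for the graded
algebra of all $2$-endomorphisms of $A$, and $\End(A)$ for its degree zero part.

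\begin{thm}[{\cite[Section 3.2 and Theorem 1.1]{KL3}}]\label{thm:KL}
\leavevmode
\begin{enumerate}[(a)]
\item For each word $A$ of $\U$, the algebra $\END(A)$ is finite-dimensional in
each degree and vanishes in sufficiently negative degrees. Moreover,
$\End(\one_\lambda)$ is spanned by the identity.
\item The classes of the $\one_\lambda$, $\E_i\one_\lambda$ and $\F_i\one_\lambda$
satisfy the relations of the idempotented quantum group, and the classes of words
span $K_0^{\Q(q)}(\Kar\U)$.
\end{enumerate}
\end{thm}

\begin{rem}
For arbitrary scalars in the KLR relations, which include the signs in (U2), see
the purely even case of~\cite{BE}. The normalization in Definition~\ref{def:U}
differs from the one used there by a rescaling of cups and caps~\cite{La}. The
relation $\sum_i\alpha_i=0$ in $\Z^n$ makes no difference. Diagrams preserve the
signed number of strands of each color, so each morphism category of $\U$ is a
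direct sum of morphism categories of the Kac--Moody $2$-category with independent
simple roots.
\end{rem}

\begin{lem}\label{lem:K0}
The $\Z[q,q^{-1}]$-module $K_0(\Kar\SC)$ is free, and the classes of words span
$K_0^{\Q(q)}(\Kar\SC)$.
\end{lem}

\begin{proof}
Let $A$ be a word. If it contains an ordinary letter, then by repeated use of
Lemma~\ref{lem:cut}(b) it is a summand of a shifted ordinary word. Otherwise $A$ is
invertible by (D1), so $\END(A)\cong\END(\one_\lambda)$, where $\lambda$ is its
source. In both cases, Lemma~\ref{lem:full} and Theorem~\ref{thm:KL}(a) show that
$\END(A)$ is finite-dimensional in each degree and bounded below.

So every word is a finite direct sum of $1$-morphisms with local endomorphism
rings. It follows that the morphism categories of $\Kar\SC$ are Krull--Schmidt, and
that every indecomposable is a shifted summand of a word. No indecomposable is
isomorphic to a nontrivial shift of itself, since it would then have invertible
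endomorphisms of arbitrarily negative degree. This proves freeness.

A word with no ordinary letter has only scalar endomorphisms of degree zero, so it
has no proper nonzero summands. Up to shift, every other indecomposable is the
image of an idempotent $e\in\End_{\SC}(A)$, with $A$ ordinary. By
Lemma~\ref{lem:full}, $\End_\U(A)\to\End_{\SC}(A)$ is a surjection of
finite-dimensional algebras, so $e$ lifts to an idempotent $\tilde e$. By
Theorem~\ref{thm:KL}(b), the class of $(A,\tilde e)$ is a linear combination of
classes of words. Applying $\Psi$ gives the same for $(A,e)$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\geq3$, the assignments
\[
1_\lambda\mapsto[\one_\lambda],\qquad E_i1_\lambda\mapsto[\E_i\one_\lambda],\qquad
F_i1_\lambda\mapsto[\F_i\one_\lambda],\qquad E_{\pm\delta}\mapsto[\E_{\pm\delta}]
\]
define an isomorphism of $\Q(q)$-algebras
\[
\gamma\colon\SA(n,n)\longrightarrow K_0^{\Q(q)}(\Kar\SC(n,n)).
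\]
\end{thm}

\begin{proof}
We first check the relations of Theorem~\ref{thm:DDF}. Relation (a) holds by
Theorem~\ref{thm:KL}(b), relation (b) by (D1), relation (c) by
Lemma~\ref{lem:cut}(a), and relation (d) by Remark~\ref{rem:redundant}. Rotation
through $180^\circ$ gives their mirror images. So $\gamma$ is well defined. It is
surjective by Lemma~\ref{lem:K0}.

For injectivity, extend $\Phi$ to direct sums and summands, ignoring grading
shifts. We obtain an additive map
\[
\chi\colon K_0(\Kar\SC)\to\bigoplus_{\bt\in\Z^n}\Z e_\bt,\qquad
[(A,e)]\mapsto\sum_\bt\rank\bigl(\Phi(e)\colon A_{\bt,\bo}\to A_{\bt,\bo}\bigr)\,e_\bt ,
\]
with $\chi(q\,[X])=\chi([X])$. On the class of a word, $\chi$ counts the paths
starting at $\bo$ according to their end states. So by~\eqref{eq:action}, the word
$\mathcal M_w$ corresponding to the monomial $M_w$ of Lemma~\ref{lem:monomials}
satisfies
\[
\chi([\mathcal M_w])=(M_we_\bo)\big|_{q=1}.
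\]

Suppose that $\sum_wp_w\gamma(M_w)=0$, with $p_w\in\Q(q)$ not all zero. After
rescaling, all $p_w$ lie in $\Z[q]$ and some $p_w(1)$ is nonzero. Since
$K_0(\Kar\SC)$ is free, $\sum_wp_w[\mathcal M_w]=0$ already holds there. Applying
$\chi$ gives
\[
\sum_wp_w(1)\,(M_we_\bo)\big|_{q=1}=0,
\]
which contradicts Lemma~\ref{lem:monomials}. Hence $\gamma$ is injective on
$1_\omega\SA1_\omega$.

Finally, let $\gamma(h)=0$. The kernel of $\gamma$ is a two-sided ideal, so
$1_\omega\SA\,h\,\SA1_\omega=0$. By~\eqref{eq:Morita}, this forces $h=0$.
\end{proof}

\end{document}
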